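# A short proof of Melas's sharp weak type inequality for the centered maximal function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Melas proved that the best constant in the weak type (1,1) inequality for the centered Hardy–Littlewood maximal operator on the line is $(11+\sqrt{61})/12$. We give a short, self-contained proof. The idea is to prove a stronger inequality, which yields to a direct induction: the same constant bounds the average of the distribution functions of the centered and uncentered maximal functions.

## 1. Introduction

For a finite positive Borel measure $\mu$ on $\mathbb R$ with total mass $\|\mu\|$, let
$$M\mu(x)=\sup_{r>0}\frac{\mu([x-r,x+r])}{2r},\qquad M^*\mu(x)=\sup_{J\ni x}\frac{\mu(J)}{|J|},$$
where $J$ ranges over compact intervals of positive length. For $f\in L^1(\mathbb R)$ put $Mf=M(|f|\,dx)$. Throughout,
$$C=\frac{11+\sqrt{61}}{12}=1+\gamma,\qquad \gamma=0.56752\ldots,\qquad 6\gamma^2+\gamma=\tfrac52 .$$

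**Theorem 1** (Melas [5, 7]). *For every finite positive Borel measure $\mu$ and every $\lambda>0$,*
$$|\{M\mu>\lambda\}|\le C\,\|\mu\|/\lambda .$$
*The constant is best possible, both among finitely supported measures and among $L^1$ functions. The inequality is strict if $\mu\ne0$ is finitely supported.*

### Previous work

The reduction to Dirac masses is due to de Guzmán [3] and to Menárguez and Soria [8]. Aldaz [1] disproved the conjectured value $3/2$ by placing the best constant in $[37/24,(9+\sqrt{41})/8]$. Melas obtained the lower bound $C$ and the upper bound $5/3$ in [5], the upper bound $1+1/\sqrt3$ in [6], and finally the upper bound $C$ in [7]. The 42-page paper [7] contains the only proof of the sharp upper bound that I know. The best constant for $M^*$ is $2$; see [2]. The $L^p$ norms of $M$ were recently determined by Madrid [4].

### What is new

We give a much shorter proof of Theorem 1. It also gives the following strengthening, which appears to be new.

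**Theorem 2.** *For every finite positive Borel measure $\mu$ and every $\lambda>0$,*
$$|\{M\mu>\lambda\}|+|\{M^*\mu>\lambda\}|\le 2C\,\|\mu\|/\lambda ,$$
*and $2C$ is best possible.*

Since $M\le M^*$, this contains Melas's inequality. Adding the two separate sharp bounds would give only the constant $C+2$.

The proof in [7] takes a minimal counterexample with integer data and classifies nine types of covering patterns to find a "good pair" of intervals. It then modifies the measure, using the near-extremal examples, to make that pair "clean". None of these steps is needed here. We cut the line into pieces and prove a single linear inequality on each piece, in two cases. The stronger induction hypothesis is what replaces the pattern analysis.

Several ideas come from earlier work:

- the merging of atoms [1, 5];
- Melas's gap coordinates and his bound for the set covered by a pair of atoms [5; 7, §2];
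- the tail estimate (8), a variant of [7, Lemma 13];
- the computation in Case 1, which descends from [7, §7];
- the examples in Section 4, which are those of [5] written in gap coordinates.

Everything we use is proved below.

## 2. Gap coordinates

By homogeneity we may take $\lambda=\frac12$. Write $E(\mu)=\{M\mu>\frac12\}$ and $E^*(\mu)=\{M^*\mu>\frac12\}$.

A *configuration* is a measure $m=\sum_{i=1}^nk_i\delta_{a_i}$ with $a_1<\dots<a_n$ and all $k_i>0$; we allow $n=0$. We abbreviate $m((a,b])$ to $m(a,b]$, and similarly for other intervals. A pair $i<j$ *covers* a point $x\in(a_i,a_j)$ if $x$ is not an atom and
$$x-a_i+m(a_i,x)<m(x,a_j],\qquad a_j-x+m(x,a_j)<m[a_i,x). \tag{1}$$
This condition involves only the atoms in $[a_i,a_j]$, and it is symmetric under reflection. Let $G=G(m)$ be the set of covered points, and put
$$L_i=(a_i-k_i,a_i],\quad R_i=[a_i,a_i+k_i),\quad J_i=L_i\cup R_i,\quad h=\sum_i\mathbf 1_{J_i},\quad W=\bigcup_iJ_i .$$
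To $m$ we associate the measure
$$\mu_m=\sum_ik_i\delta_{y_i},\qquad y_i=a_i+2m(-\infty,a_i)+k_i .$$

**Lemma 3.**

(a) *We have $|E(\mu_m)|=2\|m\|+|G|$ and $|E^*(\mu_m)|\le2\|m\|+|W|$.*

(b) *For every finitely supported positive measure $\mu$ there is a configuration $m$ with $\|m\|=\|\mu\|$, $E(\mu)\subset E(\mu_m)$ and $E^*(\mu)\subset E^*(\mu_m)$.*

*Proof.* (a) The intervals $[y_i-k_i,y_i+k_i]$ are disjoint and have total length $2\|m\|$. The piecewise translation $Q(x)=x+2m(-\infty,x)$ maps the non-atoms of $m$ bijectively onto the complement of these intervals. For $a_i<x$ and $a_j>x$ respectively,
$$Q(x)-y_i=x-a_i+k_i+2m(a_i,x),\qquad y_j-Q(x)=a_j-x+k_j+2m(x,a_j). \tag{2}$$

Put $K_{ij}=k_i+\dots+k_j$. Considering the first and last atom in an averaging interval gives
$$E(\mu_m)=\bigcup_{i\le j}(y_j-K_{ij},\,y_i+K_{ij}).$$
The terms with $i=j$ contribute $2\|m\|$. A term with $i<j$ lies in $(y_i,y_j)$, because $y_j-y_i>K_{ij}$. By (2), it contains $Q(x)$ exactly when $(i,j)$ covers $x$. This proves the first formula.

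If $Q(x)\in E^*(\mu_m)$, then some interval with endpoint $Q(x)$ has average greater than $\frac12$, and we may take its other endpoint to be an atom $y_i$. If $y_i<Q(x)$, this says $Q(x)-y_i<2m[a_i,x)$, so $x\in R_i$ by (2). Otherwise, symmetrically, $x\in L_i$. In either case $x\in W$.

(b) Write $\mu=\sum k_i\delta_{y_i}$ with $y_i$ increasing. If $y_{i+1}-y_i\le k_i+k_{i+1}$ for some $i$, merge these two atoms at their center of mass. That point is within $k_{i+1}$ of $y_i$ and within $k_i$ of $y_{i+1}$.

Let $J$ be an interval with $2\mu(J)>|J|$. If $J$ contains both atoms or neither, its mass does not decrease. If it contains just one, extend it on both sides by the mass $k$ of the other. Its length grows by $2k$, and its mass after merging is at least $\mu(J)+k$. Hence neither $E$ nor $E^*$ shrinks.

After finitely many mergers, $y_{i+1}-y_i>k_i+k_{i+1}$ for all $i$. Such a measure has the form $\mu_m$. ∎

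For $i<j$ and non-atoms $x\in(a_i,a_j)$, define
$$\Lambda_{ij}(x)=a_i+a_j-x+m(x,a_j)-m(a_i,x),\qquad G_{ij}=\{x:\Lambda_{ij}(x)\in R_i\cap L_j\}.$$
The function $\Lambda_{ij}$ is decreasing. More precisely,
$$\Lambda_{ij}(x)-\Lambda_{ij}(x')=x'-x+2m(x,x')\qquad(x<x'). \tag{3}$$

**Lemma 4.**

(a) *The pair $(i,j)$ covers every point of $G_{ij}$, and $G=\bigcup_{i<j}G_{ij}$.*

(b) *The diameter of $G_{ij}$, and hence its measure, is at most $|R_i\cap L_j|$.*

(c) *If $G_{ij}\neq\emptyset$, then $[a_i,a_j]\subset J_i\cup J_j$. In particular, $G\subset W$.*

*Proof.* Condition (1) says that $a_j-k_j<\Lambda_{ij}(x)<a_i+k_i$, which holds on $G_{ij}$.

Conversely, let $(i,j)$ cover $x$ with $j-i$ minimal. If $\Lambda_{ij}(x)>a_j$, then $x-a_i+m(a_i,x)<m(x,a_j)$. It follows that $a_{j-1}>x$ and that $(i,j-1)$ covers $x$, contrary to minimality. So $\Lambda_{ij}(x)\le a_j$, and symmetrically $\Lambda_{ij}(x)\ge a_i$. Thus $x\in G_{ij}$, which proves (a).

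Part (b) follows from (3). Part (c) holds because $R_i$ and $L_j$ meet. ∎

## 3. The induction

**Proposition 5.** *Let $m$ be a configuration. Let $I_0$ be a bounded open interval that contains all its atoms and has $h\le1$ at both endpoints. Then*
$$|G|+|W\cap I_0|\le2\gamma\int_{I_0}h .$$

Taking $I_0\supset W$ and using $G\subset W$, we get
$$|G|+|W|\le4\gamma\|m\|\qquad\text{and}\qquad|G|\le2\gamma\|m\|. \tag{4}$$

*Proof.* We use induction on the number of atoms. Call a point $x$ *simple* if $h(x)=1$. If $G$ contains no simple point, then $\mathbf 1_G+\mathbf 1_W\le h$ and we are done, since $2\gamma>1$. This includes the case $n\le1$. So assume that $G$ contains a simple point.

### Step 1. Cutting into pieces

Define the *cuts* to be:

- the endpoints of $I_0$;
- the leftmost simple point of each $R_i$ that contains a simple point;
- the rightmost simple point of each $L_i$ that contains a simple point.

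These extreme points exist because $\{h\le1\}$ is closed. We have $h\le1$ at every cut, and

$(*)$ *if $x\in J_i$ is simple, then the closed interval between $a_i$ and $x$ contains a cut.*

Removing the cuts divides $I_0$ into finitely many open intervals, the *pieces*. Applying $(*)$ to a simple point of $G$ shows that $[a_1,a_n]$ contains a cut. So no piece contains all the atoms. By induction, the proposition and (4) therefore hold for the restriction of $m$ to any subinterval of a piece.

Fix a piece $I=(s,t)$, and call $i$ *inner* if $a_i\in I$. Let $G',W',h'$ be the objects associated with $m|_I$. Put
$$h^+=\sum_{i\text{ inner}}\mathbf 1_{R_i},\qquad h^-=\sum_{i\text{ inner}}\mathbf 1_{L_i},$$
so that $h'=h^++h^-$ away from the atoms.

Since $h(s)\le 1$, at most one index $p$ has $s\in R_p$. Likewise, at most one index $q$ has $t\in L_q$. Define
$$A=R_p\cap I,\qquad B=L_q\cap I,\qquad G_A=\bigcup_{j\text{ inner}}G_{pj},\qquad G_B=\bigcup_{i\text{ inner}}G_{iq}.$$
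Any set whose definition involves a nonexistent $p$ or $q$, including $G_{pq}$, is taken to be empty. On $I$ we have $h=\mathbf 1_A+\mathbf 1_B+h'$. The piece is the disjoint union of $A\cap B$ and the three intervals
$$X=A\setminus B,\qquad Y=B\setminus A,\qquad N=I\setminus(A\cup B).$$

We use the quantities
$$\omega=|A\cap B|,\qquad u=|(I\cap W)\setminus G|,\qquad d=\int_Nh',$$
$$\sigma_A=\int_Ah^-,\qquad\sigma_B=\int_Bh^+,\qquad\tau_X=\int_Xh^+,\qquad\tau_Y=\int_Yh^-,$$
and we write $\sigma=\sigma_A+\sigma_B$ and $\tau=\tau_X+\tau_Y$. Then $\int_Ih'=\sigma+\tau+d$.

By $(*)$, no simple point of $I$ lies in an inner $J_i$. So $N$ contains no simple point, and hence
$$|W\cap N|\le \tfrac d2,\qquad \int_Ih-|W\cap I|\ \ge\ \omega+\sigma+\tau+\tfrac d2 . \tag{5}$$

### Step 2. Reduction to one inequality on each piece

The pairs $(i,j)$ whose two atoms lie in the same piece contribute the sets $G'$ to $G$. For every other pair, Lemma 4(b) gives $|G_{ij}|\le\sum_I|R_i\cap L_j\cap I|$. On a given piece $I$, the sum of $\mathbf 1_{R_i}\mathbf 1_{L_j}$ over these other pairs is at most $\mathbf 1_Ah^-+\mathbf 1_Bh^++\mathbf 1_{A\cap B}$. Therefore
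$$|G|\le\sum_I\big(|G'|+\sigma+\omega\big). \tag{6}$$

We will prove that every piece satisfies
$$(2\gamma-1)\Big(|G\cap I|-\frac u2\Big)+(2-3\gamma)\big(|G'|+\sigma+\omega\big)\le\gamma\Big(\omega+\sigma+\tau+\frac d2\Big). \tag{7}$$
Note that $2\gamma-1$ and $2-3\gamma$ are positive. Put $w=|W\cap I_0|$, so that $\sum_Iu=w-|G|$. Summing (7) over the pieces and using (5) and (6) gives
$$(2\gamma-1)\Big(\frac32|G|-\frac w2\Big)+(2-3\gamma)|G|\le\gamma\Big(\int_{I_0}h-w\Big).$$
This simplifies to $\frac12|G|+\frac12w\le\gamma\int_{I_0}h$, which is the proposition. It remains to prove (7).

### Step 3. Which pairs cover points of a piece

The following facts and their mirror images hold.

**(i)** *If $p$ exists, then $|G_A|\le\sigma_A$. If both $p$ and $q$ exist, then every inner $J_i$ lies in $I$, and $R_p\cap L_q=A\cap B$. In particular, $G_{pq}$ has diameter at most $\omega$.*

Indeed, $J_p$ is the only $J_i$ containing $s$, and $J_q$ is the only one containing $t$. Now apply Lemma 4(b).

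**(ii)** *If $p$ exists, then every point of $G\cap I$ lies in $G_A$, in $G_{pq}$, or in some $G_{ij}$ with $a_i>s$.*

Suppose $G_{ij}$ meets $I$ and $a_i\le s$. By Lemma 4(c), $s\in J_i\cup J_j$. Since $j\ne p$, this forces $i=p$. If $j$ is inner, then $G_{ij}\subset G_A$. Otherwise $t\le a_j$, so $t\in I_0$ and $t\in J_p\cup J_j$. If the cut $t$ lay in $J_p$, it would be the leftmost simple point of $R_p$. That is impossible, because $s\in R_p$ is simple. Hence $t\in J_j$ and $j=q$.

**(iii)** *For every interval $(b,c)\subset I$,*
$$\Big|(b,c)\cap\bigcup_{i<j,\ a_i>b}G_{ij}\Big|\le(2\gamma+1)\int_b^ch^+ . \tag{8}$$

Let $v$ be the first atom $a_i\in(b,c)$ with $a_i+k_i>c$, or let $v=c$ if there is none. Put $k=m(b,v)$. Then $\int_b^ch^+\ge k+(c-v)$.

Consider a point $x<v$ of some $G_{ij}$ with $a_i>b$. If $a_j<v$, then $x$ lies in $G(m|_{(b,v)})$, which has measure at most $2\gamma k$ by induction. If $a_j\ge v$, then (1) gives $v-x<m[a_i,x)\le k$. So the left side of (8) is at most $2\gamma k+k+(c-v)$, which proves (8).

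If $X$ is nonempty, it is an interval with left endpoint $s$. So (ii) and (iii) give
$$\begin{aligned}|G'\cap X|&\le(2\gamma+1)\tau_X,\\ |G\cap X|&\le|G_A\cap I|+|(G_{pq}\cap X)\setminus G'|+(2\gamma+1)\tau_X .\end{aligned} \tag{9}$$
The same bounds hold with $Y,G_B,\tau_Y$ in place of $X,G_A,\tau_X$.

### Step 4. Proof of (7)

**Case 1: $G_{pq}\cap I$ contains a simple point $z$.**

By (i), $A$ and $B$ meet. Thus $A=(s,r)$ and $B=(l,t)$ with $s\le l<r\le t$. We have $X=(s,l]$, $Y=[r,t)$, $\omega=r-l$ and $d=0$. Put $K=m(I)$. Since every inner $J_i$ lies in $I$,
$$\sigma_A=K-\tau_Y,\qquad\sigma_B=K-\tau_X .$$
We claim that
$$|G\cap I|-\frac u2\le\frac32K+2\omega+\Big(3\gamma+\frac12\Big)\tau . \tag{10}$$

Granting (10), use $\sigma=2K-\tau$ and the induction hypothesis $|G'|\le2\gamma K$. The left side of (7) is then at most
$$\gamma\omega+\Big(\frac52+\gamma-6\gamma^2\Big)K+\Big(6\gamma^2+\gamma-\frac52\Big)\tau .$$
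Because $6\gamma^2+\gamma=\frac52$, this equals $\gamma(\omega+2K)$, the right side of (7).

We now prove (10). The simple point $z$ is not in $A\cap B$, so by symmetry we may assume $z\in X$.

If $G_A\cap I=\emptyset$, then (9) for $X$ and $Y$ gives $|G\cap I|\le\sigma_B+2\omega+(2\gamma+1)\tau$. This implies (10), since $\sigma_B\le K$ and $\gamma>\frac12$. So assume that $G_A\cap I\ne\emptyset$.

*The part in $X$.* Put $\kappa=m(s,z)$ and $G''=G(m|_{(s,z)})$. By induction, $|G''|\le2\gamma\kappa$. The point $z$ lies in no $J_i$ other than $J_p$, which has two consequences. First, $\kappa=\int_s^zh^+\le\tau_X$. Second, by Lemma 4(c), every $G_{ij}$ with $s<a_i<z$ is contained in $G''$. Using (i), (ii), and (8) on $(z,l)$, we get
$$|G\cap X|\le\sigma_A+\omega+2\gamma\kappa+(2\gamma+1)(\tau_X-\kappa). \tag{11}$$

*The part in $Y$.* The set $G_{pq}$ contains $z\le l$ and has diameter at most $r-l$. So it has no point to the right of $r$, and (9) for $Y$ gives
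$$|G\cap Y|\le\sigma_B+(2\gamma+1)\tau_Y . \tag{12}$$

A second bound comes from the gap between $G_A$ and $G_{pq}$. Let $x\in G_A\cap I$ and $x'\in G_{pq}$. By (1), for some inner $j$,
$$x-a_p+m(a_p,x)<m(x,a_j]\le m(x,a_q).$$
Hence $\Lambda_{pq}(x)>a_q\ge t$, whereas $\Lambda_{pq}(x')<r$. By (3), it follows that $x<x'$ and
$$|Y|=t-r<x'-x+2m(x,x').$$
Let $x\to\xi:=\sup(G_A\cap I)$, and let $x'\to\xi':=\inf G_{pq}$ with $x'\le z$. We obtain $s<\xi\le\xi'\le z$ and $|Y|\le\xi'-\xi+2\kappa$.

By (ii), $G\cap(\xi,\xi')\subset G''$. Also $(\xi,\xi')\subset I\cap W$. Therefore $\xi'-\xi\le2\gamma\kappa+u$, and
$$|G\cap Y|\le|Y|\le(2+2\gamma)\kappa+u . \tag{13}$$

Now add (11), the average of (12) and (13), and the trivial bound $|G\cap A\cap B|\le\omega$. The result is
$$|G\cap I|-\frac u2\le\frac32K+2\omega+\Big(2\gamma+\frac12\Big)\tau_X+\gamma\kappa+\Big(\gamma-\frac12\Big)\tau_Y .$$
Since $\kappa\le\tau_X$, this proves (10).

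**Case 2: $G_{pq}\cap I$ contains no simple point.** This includes the case where $p$ or $q$ does not exist.

Let $e\le\omega$ be the measure of $(G_{pq}\cap(X\cup Y))\setminus G'$. On this set $1+h'=h\ge2$, so it is contained in $(W'\cap I)\setminus G'$. Since $h'\le h\le1$ at $s$ and $t$, the full induction hypothesis applies to $m|_I$ and $I$. It gives
$$2|G'|+e\le|G'|+|W'\cap I|\le2\gamma(\sigma+\tau+d).$$
Put $T=(2\gamma+1)\tau+\omega+\frac d2$. Together with (5), (9) and (i), we have
$$|G\cap I|\le\sigma+e+T,\qquad|G'|\le T,\qquad|G'|\le\gamma(\sigma+\tau+d)-\frac e2 .$$

This case has room to spare. Let $\theta=0.23$, which is less than $2-3\gamma$. In (7), discard the term $-u/2$. Estimate $(2-3\gamma-\theta)|G'|$ by the second bound and $\theta|G'|$ by the third. The left side of (7) is then at most
$$(1-\gamma)\sigma+(1-\gamma-\theta)T+(2-3\gamma)\omega+\theta\gamma(\sigma+\tau+d)+\Big(2\gamma-1-\frac\theta2\Big)e .$$
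Since $0.5675<\gamma<0.5676$, this is at most
$$0.564\,(\sigma+\tau)+0.5\,\omega+0.021\,e+0.232\,d .$$
As $e\le\omega$, this is at most $\gamma(\omega+\sigma+\tau+\frac d2)$. This proves (7), and with it the proposition. ∎

## 4. The examples

Call a configuration with $n\ge2$ *full* if $|G|=a_n-a_1$, and call $|G|/(2\|m\|)$ its *ratio*. For example, $\delta_0+\delta_1$ is full. Fullness and the ratio are preserved by translation, by reflection, and by scaling positions and masses by a common factor.

**Proposition 6.** *The supremum $\rho_*$ of the ratios of full configurations is $\gamma$.*

*Proof.* By (4), $0<\rho_*\le\gamma$. Take a full configuration with ratio $\rho$, and put
$$\kappa=\frac1{2+2\rho},\qquad v=2-\kappa+2\rho,\qquad\ell=v+2\rho+1 .$$
Form a new configuration $m$ from four parts:

- an atom of mass $\ell-1$ at $0$;
- a scaled copy of the given configuration, of mass $\kappa$, spanning $[1+\kappa,2-\kappa]$ (an interval of length $2\rho\kappa$);
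- a scaled copy of mass $1$, spanning $[v,\ell-1]$ (an interval of length $2\rho$);
- an atom of mass $1+2\rho$ at $\ell$.

To see that $m$ is full, we need only check the three gaps between these parts.

For $0<x<1+\kappa$, let $a_j$ be the first atom with $m(x,a_j]>x$. Then $a_j\le\ell-1$, and $m(x,a_j)<x$ for all but finitely many $x$. For those $x$, the atoms at $0$ and $a_j$ satisfy (1).

The gap $(\ell-1,\ell)$ is treated in the same way from the right. It has length $1$, and the copy of mass $1$ lies within distance $1+2\rho$ of $\ell$.

For $x$ in the middle gap $(2-\kappa,v)$, condition (1) for the two end atoms reads
$$x+\kappa<2+2\rho,\qquad \ell-x+1<\ell-1+\kappa .$$
This is exactly $2-\kappa<x<v$. So $m$ is full.

Now reflect $m$ repeatedly in its last atom, so that consecutive copies share one end atom, counted once. The resulting chains are full. As their length grows, their ratios tend to
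$$\frac{\ell}{(\ell-1)+2(1+\kappa)+(1+2\rho)}=\frac{3+4\rho-\kappa}{5+6\rho+\kappa}.$$
This number is therefore at most $\rho_*$. Letting $\rho\to\rho_*$ and using $(1+\rho)\kappa=\frac12$, we get $6\rho_*^2+\rho_*\ge\frac52$. Hence $\rho_*\ge\gamma$. ∎

## 5. Proof of Theorems 1 and 2

**Finitely supported measures.** Lemma 3 and (4) give
$$|E(\mu)|+|E^*(\mu)|\le4\|m\|+|G|+|W|\le4C\|\mu\| .$$
Applying this to $\mu/(2\lambda)$ gives the inequality of Theorem 2, and hence that of Theorem 1. If $m\ne0$, then $L_1\subset W\setminus G$, so (4) gives $|G|<2\gamma\|m\|$. This proves the strictness assertion.

**General measures.** Define $\mu_n$ by moving the $\mu$-mass of each interval $[j/n,(j+1)/n)$ with $|j|\le n^2$ to its left endpoint, and discarding the remaining mass. For any compact interval $J$ and all large $n$, the closed $1/n$-neighborhood of $J$ has $\mu_n$-mass at least $\mu(J)$. Hence, pointwise,
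$$M\mu\le\liminf_n M\mu_n,\qquad M^*\mu\le\liminf_n M^*\mu_n .$$
Since $\|\mu_n\|\le\|\mu\|$, Fatou's lemma applied to the indicators of the level sets extends both inequalities to $\mu$.

**Sharpness.** By Lemma 3(a) and Proposition 6, the quotient
$$\frac{|E(\mu_m)|}{2\|\mu_m\|}=1+\frac{|G|}{2\|m\|}$$
comes arbitrarily close to $C$. The functions $f_n=\mu_m*(n\mathbf 1_{[0,1/n]})$ have $\|f_n\|_1=\|\mu_m\|$, and $M\mu_m\le\liminf_n Mf_n$ as above. By Fatou's lemma, $C$ is also best possible among $L^1$ functions. Finally, since $M\le M^*$, the constant $2C$ in Theorem 2 is best possible. ∎
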